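\documentclass[a4paper]{jpconf}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Exact Bounds and a Sharp Limit for the Coherence of Noisy Oscillators with Delayed Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The coherence of a noisy self-sustained oscillator is measured by its phase diffusion constant $D$. According to the linear theory, delayed feedback can make $D$ arbitrarily small compared with the control-free value $D_0$. A long delay, however, creates coexisting frequencies, and the effect of hopping between them has been described by approximate models. We treat the phase equation with sinusoidal delayed feedback rigorously. For all parameter values, $D$ is enclosed between two explicit quadratures whose ratio is bounded independently of the noise. For weak noise, $D$ is found with its prefactor, for any number of coexisting frequencies. Finally, we prove that $D_0/D<(1+K_c)^2\approx286.5$ whatever the feedback strength, delay time, natural frequency and noise strength. Here $K_c$ is the root of an explicit equation, and the constant is the best possible.
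\end{abstract}

\section{Introduction}
The phase diffusion of a noisy oscillator can be controlled by delayed feedback~\cite{GRP-a,GRP-b}. In the linear-in-noise theory, a well-tuned feedback of strength $a$ and delay time $\tau$ divides the diffusion constant $D$ by $(1+a\tau)^2$, a factor which grows without bound.

For large $a\tau$, however, several frequencies coexist and noise makes the oscillator hop between them. Hopping rates were estimated in~\cite{Mork,Lenstra,DHuys} by replacing the delay equation with a delay-free Langevin equation in a potential. Pimenova and Goldobin~\cite{PG} found that hopping produces giant peaks of $D$. They treated two coexisting states, inferred from simulations that the switching is a telegraph process, and took the residence times from these simulations. Later studies concern pulsed feedback~\cite{Klinshov} and closely related equations for feedback-driven particles~\cite{Wang,Kopp}, using simulations and approximate reductions. Large-deviation theory for delay equations~\cite{Schwartz,Lipshutz} gives escape times with logarithmic accuracy. These approaches give no controlled value of $D$ in the presence of hopping, and they leave open how far the coherence can be improved.

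In this work we derive three results from the delay equation itself. The first is the two-sided bound~\eqref{eq-bounds}, valid for every noise strength. The second is the weak-noise law~\eqref{eq-weak}, which proves the telegraph formula of~\cite{PG} at leading order, supplies its unknown constants and extends it to any number of states. From these two we obtain the sharp limit~\eqref{eq-limit} for the gain in coherence.

\section{Phase Reduction}
We study the same phase equation as~\cite{GRP-b,DHuys,PG},
\begin{equation}
\dot\varphi=\Omega_0+a\sin[\varphi(t-\tau)-\varphi(t)]+\varepsilon\xi(t),
\qquad \av{\xi(t)\xi(t')}=2\delta(t-t'),
\label{eq-model}
\end{equation}
with natural frequency $\Omega_0$, centred Gaussian noise $\xi$ and $\varepsilon,\tau>0$. The diffusion constant is $D=\lim_{t\to\infty}\Var\varphi(t)/t$; without feedback it equals $D_0=2\varepsilon^2$. Linearisation about a state of frequency $\Omega$ gives~\cite{GRP-a,GRP-b}
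\begin{equation}
D\approx D_0\,(1+a\tau\cos\Omega\tau)^{-2}.
\label{eq-linear}
\end{equation}

Let us measure time in units of $\tau$ and put
\[
K=a\tau,\qquad \theta=\Omega_0\tau,\qquad s=D_0\tau,\qquad R=D/D_0 .
\]
With $\beta_t=\varphi(t)-\varphi(t-1)$ and a standard Wiener process $W$, equation~\eqref{eq-model} becomes
\begin{equation}
d\varphi=F(\beta_t)\,dt+\sqrt{s}\,dW,\qquad F(x)=\theta-K\sin x,
\label{eq-sde}
\end{equation}
and $R=\lim_{T\to\infty}\Var\varphi(T)/(sT)$. The substitutions $\varphi\to\varphi+\pi t$ and $\varphi\to-\varphi$ show that $R$ is invariant under $(K,\theta)\to(-K,\theta+\pi)$ and $\theta\to-\theta$. We therefore take $K\ge0$ and, when convenient, $0\le\theta\le\pi$.

\section{Stationary dynamics and its time reversal}
\subsection{Multistability and the potential}
The noise-free solutions $\varphi=xt$ correspond to the critical points of the potential of~\cite{Mork,Lenstra,DHuys},
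\[
U(x)=\tfrac12(x-\theta)^2-K\cos x,\qquad U'=x-F .
\]
Let $\rho\propto e^{-U/s}$ be the associated probability density and $m$ its mean. In this subsection $\av{\cdot}$ is the average over $\rho$. Our results are expressed through the positive function $k$ defined by
\begin{equation}
s\rho(x)k(x)=\int_x^\infty(y-m)\rho(y)\,dy
=\iint_{u<x<y}(y-u)\rho(u)\rho(y)\,du\,dy .
\label{eq-k}
\end{equation}
In statistics, $sk$ is known as the Stein kernel of $\rho$~\cite{Stein}.

Put $\cL g=sg'-U'g=s(\rho g)'/\rho$, so that $\av{f\cL g}=-s\av{f'g}$. Then
\begin{equation}
\cL k=m-x,\qquad \cL k'=U''k-1 .
\label{eq-Lk}
\end{equation}
Since $\av{U'}=0$, we have $|m-\theta|\le K$, and so $y-m\le3U'(y)$ for $y\ge\theta+2K$. This inequality and its mirror image give $k\le3$ for $|x-\theta|\ge2K$. By~\eqref{eq-Lk}, all derivatives of $k$ grow at most polynomially. Averaging the first equation in~\eqref{eq-Lk} against $x$, and the second against $1$ and $k$, we find
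\begin{equation}
s\av{k}=\av{(x-m)^2},\qquad \av{U''k}=1,\qquad s\av{k'^2}=\av{k}-\av{U''k^2}.
\label{eq-ids}
\end{equation}

\subsection{Dynamics of the system forward and backward in time}
The Markov state of the system is the history $X_t(u)=\varphi(t-1+u)-\varphi(t-1)$, $0\le u\le1$. For two initial histories the drifts differ by at most $2K$. By Girsanov's theorem, the two laws of $X_1$ have relative entropy at most $2K^2/s$, so their total variation distance is at most $1-\frac12e^{-2K^2/s}$~\cite[Lemma~2.6]{Tsybakov}. The process is thus uniformly ergodic. Correlations of square-integrable functions decay exponentially, and $D$ exists and does not depend on the initial history.

We need a chain rule which treats both ends of the history alike. For a smooth weight $w$, let
\[
\ell_w=\int_0^1w\,dX_t=w(1)\varphi(t)-w(0)\varphi(t-1)-\int_0^1w'(u)\varphi(t-1+u)\,du .
\]
In particular, $\beta=\ell_1$. The last integral is continuously differentiable in $t$, with derivative $\ell_{w'}$. By an \emph{observable} we mean a smooth function $\Psi$ of finitely many $\ell_w$, with derivatives of polynomial growth. Three first-order differential operators on observables are defined by
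\[
\partial_+\ell_w=w(1),\qquad \partial_-\ell_w=-w(0),\qquad \partial_0\ell_w=-\ell_{w'} .
\]
If $\varphi$ is a Brownian path on $[-1,T]$ with variance $s$ per unit time, then almost surely
\begin{equation}
\Psi\Big|_0^T=\int_0^T\partial_+\Psi\,d\varphi(t)+\int_0^T\partial_-\Psi\,\hat d\varphi(t-1)
+\int_0^T\Big[\frac s2(\partial_+^2-\partial_-^2)+\partial_0\Big]\Psi\,dt .
\label{eq-ito}
\end{equation}
The first integral is an It\^o integral. The second is the limit of right-endpoint sums, which is an It\^o integral for the reflected Brownian path
\[
\tilde\varphi(t)=-\varphi(T-1-t).
\]
To obtain~\eqref{eq-ito}, split each small time step into three: advance $\varphi(t)$, then the differentiable terms, then $\varphi(t-1)$. Expand the first change to second order about its initial point, and the third about its final point. The quadratic variations give $+\frac s2\partial_+^2\Psi$ and $-\frac s2\partial_-^2\Psi$, and the remainders vanish as in It\^o's formula.

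Let $\mu$ be the law of a history for which $\beta$ has density $\rho$ and $X(u)-u\beta$ is an independent Brownian bridge with variance parameter $s$. \emph{The law $\mu$ is stationary, and in the stationary state the increments of $\tilde\varphi$ and $\varphi$ have the same law.}

Indeed, put $\Phi=x^2/2-U$, so that $\Phi'=F$, and start~\eqref{eq-sde} from $\mu$. By Girsanov's theorem, the increments on $[-1,T]$ have a density proportional to $e^{\mathcal E/s}$ with respect to Brownian motion, where
\[
\mathcal E=\Phi(\beta_0)+\int_0^TF(\beta_t)\,d\varphi(t)-\frac12\int_0^TF(\beta_t)^2dt .
\]
The reflection preserves the law of Brownian increments and sends $\beta_t$ to $\beta_{T-t}$. It leaves the last term unchanged and turns the first two into $\Phi(\beta_T)+\int_0^TF(\beta_t)\,\hat d\varphi(t-1)$. By~\eqref{eq-ito} with $\Psi=\Phi(\beta)$, their sum is unchanged too. This proves the symmetry. Hence $X_T(1)-X_T(1-u)$ has law $\mu$, and so does $X_T$, because $\mu$ is invariant under this reflection of the history.

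Thus the density $\rho$, proposed as an approximation in~\cite{Mork,Lenstra,DHuys}, is exact. The reversal is akin to the output theorem for Brownian queues~\cite{OY}. From now on, $\av{\cdot}$ is the stationary average and $\|g\|^2=\av{g^2}$.

For a function $g$ of the history, introduce
\begin{gather*}
S[g]=\int_0^Tg\,dt,\qquad M^+[g]=\int_0^Tg\,[d\varphi(t)-F(\beta_t)dt],\\
M^-[g]=\int_0^Tg\,[\hat d\varphi(t-1)-F(\beta_t)dt].
\end{gather*}
Here $M^+$ is an It\^o integral against $\sqrt s\,W$. By the symmetry just proved, $M^-$ is an integral of the same kind for the reflected process. Therefore
\begin{equation}
\av{M^+[f]M^+[g]}=\av{M^-[f]M^-[g]}=sT\av{fg}.
\label{eq-iso}
\end{equation}
For a random quantity $B$ depending on $T$, define the seminorm $\tn{B}^2=\limsup_{T\to\infty}\av{B^2}/(sT)$, and write $B\simeq B'$ if $\tn{B-B'}=0$. Since $S[\beta]=\int_{T-1}^T\varphi\,dt-\int_{-1}^0\varphi\,dt$,
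\[
R=\tn{S[\beta-m]}^2=\tn{S[\cL k]}^2 .
\]
Equation~\eqref{eq-ito} holds for the stationary process by absolute continuity, and its left-hand side has bounded mean square. Hence
\begin{equation}
M^+[\partial_+\Psi]+M^-[\partial_-\Psi]+S[\cA\Psi]\simeq0,\qquad
\cA=\frac s2(\partial_+^2-\partial_-^2)+F(\beta)(\partial_++\partial_-)+\partial_0 .
\label{eq-fb}
\end{equation}
This adapts the forward--backward decomposition of Lyons and Zheng~\cite{LZ} to the delay equation.

For a function $g$ of $\beta$ alone, $\partial_\pm g=\pm g'$ and $\cA g=0$. Applying~\eqref{eq-fb} to a primitive of $g$, and using the product rule, we get respectively
\begin{equation}
M^+[g(\beta)]\simeq M^-[g(\beta)],\qquad
\cA(g\Psi)=g\,\cA\Psi+sg'(\partial_++\partial_-)\Psi .
\label{eq-rules}
\end{equation}

\subsection{Fluctuations of the history at a given phase increment}
The next estimate shows that exponentially slow fluctuations can enter only through $\beta$. \emph{If $r$ is a square-integrable function of the history with conditional mean $\av{r\,|\,\beta}=0$, then}
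\begin{equation}
\tn{S[r]}\le(1+K)\,s^{-1/2}\|r\| .
\label{eq-fast}
\end{equation}

For fixed parameters both sides are continuous in the norm $\|r\|$, so we may assume that $r$ is bounded. Let $P$ be the transition operator over unit time and $g=\sum_{n\ge0}P^nr$. Then $g$ is bounded and $g-Pg=r$. The asymptotic variance per step of $\sum_nr(X_n)$ is
\[
\Sigma^2=\|r\|^2+2\av{r\,Pg}=\|g\|^2-\|Pg\|^2=\av{\Var(g(X_1)\,|\,X_0)} .
\]
Perturb $X_0$ in a direction $\zeta$ with $\zeta(0)=\zeta(1)=0$ and $\int_0^1\zeta'^2du=1$; note that $|\zeta|\le\frac12$. For $0\le t\le1$ we have $\beta_t=X_1(t)+X_0(1)-X_0(t)$. Differentiation of the Girsanov density of $X_1$ therefore gives
\[
\partial_\zeta Pg=-s^{-1/2}\Big\langle g(X_1)\int_0^1F'(\beta_t)\zeta(t)\,dW\,\Big|\,X_0\Big\rangle .
\]
The stochastic integral has zero mean and variance at most $K^2/4$. Thus $s|\partial_\zeta Pg|^2\le\frac14K^2\Var(g(X_1)|X_0)$.

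The Gaussian Poincar\'e inequality~\cite{Bogachev} states that $\Var f\le s\av{\sup_\zeta|\partial_\zeta f|^2}$ for a function $f$ of the bridge. Applied at fixed $\beta$, it yields $\|Pg-\av{Pg|\beta}\|\le K\Sigma/2$. As $r$ is orthogonal to functions of $\beta$, we obtain $\Sigma^2\le\|r\|^2+K\|r\|\Sigma$, whence $\Sigma\le(1+K)\|r\|$. Finally, for integer $T$ we have $S[r]=\int_0^1\sum_{n<T}r(X_{n+u})\,du$, and~\eqref{eq-fast} follows from Minkowski's inequality.

\section{Phase diffusion for any number of coexisting frequencies}
\subsection{Bounds for arbitrary noise strength}
\emph{For all $K\ge0$, $\theta$ and $s>0$,}
\begin{equation}
\av{k^2}\;\le\;\frac{D}{D_0}\;\le\;\av{k^2}+\frac s3\av{k'^2}\;\le\;\Big(1+\frac{2K}{3}\Big)\av{k^2}.
\label{eq-bounds}
\end{equation}
For example, at $a=0.15$ and $\tau=9.5$, the values used in~\cite{PG}, the single quadrature $\av{k^2}$ determines $D$ within a factor of $1.95$ for every noise strength.

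To prove~\eqref{eq-bounds}, consider $Y=\int_0^1(u-\frac12)\,dX$. It depends only on the bridge, so it is independent of $\beta$, with zero mean and variance $s/12$. Moreover, $\partial_\pm Y=\frac12$ and $\cA Y=F-\beta=-U'$. For an observable $g(\beta)$ it follows that $\cA(gY)=\cL g$ and $\partial_\pm(gY)=\frac12g\pm g'Y$. Equations~\eqref{eq-fb} and~\eqref{eq-rules} give
\begin{equation}
-S[\cL g]\simeq M^+[g]+\big(M^+[g'Y]-M^-[g'Y]\big).
\label{eq-split}
\end{equation}
By~\eqref{eq-iso}, $M^+[g'Y]$ is orthogonal to $M^+[g]$, and $M^-[g'Y]$ is orthogonal to $M^-[g]\simeq M^+[g]$. The bracket in~\eqref{eq-split} is thus asymptotically orthogonal to the first term. Its seminorm is at most $2\|g'Y\|=\sqrt{s/3}\,\|g'\|$. Consequently,
\begin{equation}
\|g\|^2\le\tn{S[\cL g]}^2\le\|g\|^2+\frac s3\|g'\|^2 .
\label{eq-gen}
\end{equation}
Taking $g=k$ proves the first two inequalities in~\eqref{eq-bounds}.

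For the third, use $1-K\le U''\le1+K$ in~\eqref{eq-ids}. This gives $(1+K)\av{k}\ge1$, and then
\[
s\av{k'^2}\le(1+K)\av{k}^2+(K-1)\av{k^2}\le2K\av{k^2}.
\]

\subsection{Analytical theory for weak noise}
Let $s\to0$ while $(K,\theta)$ stays at, or tends to, any point other than the cusp $K=1$, $\theta\equiv\pi\pmod{2\pi}$. Away from the cusp, a degenerate critical point of $U$ has $U'''\ne0$ and is not an extremum. The extrema of the limiting potential are therefore nondegenerate. Denote its minima by $x_i$ and its maxima by $z_j$, with
\[
x_0<z_1<x_1<\dots<z_n<x_n ,
\]
and continue these points smoothly to the current values of $(K,\theta)$. Put $\kappa_i=U''(x_i)$ and $\nu_j=-U''(z_j)$. Let $\lambda_j$ be the instability growth rate of the solution $\varphi=z_jt$, that is, the positive root of
\begin{equation}
\lambda_j=(1+\nu_j)(1-e^{-\lambda_j}).
\label{eq-lambda}
\end{equation}
With $Z=\sum_i\kappa_i^{-1/2}e^{-U(x_i)/s}$, define
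\[
p_i=\frac{e^{-U(x_i)/s}}{Z\sqrt{\kappa_i}},\qquad
c_j=\frac{\lambda_j\,e^{-U(z_j)/s}}{2\pi Z\sqrt{\nu_j}},\qquad
J_j=\sum_{i<j\le l}p_ip_l(x_l-x_i).
\]
\emph{In this limit}
\begin{equation}
\frac{D}{D_0}=(1+o(1))\,R_*,\qquad
R_*=\sum_{i=0}^n\frac{p_i}{\kappa_i^2}+\sum_{j=1}^nR_j,\qquad R_j=\frac{2J_j^2}{s\,c_j}.
\label{eq-weak}
\end{equation}

The exponential size of $R_*$ is described by the functions
\[
V(x)=\max\Big\{\min_{y\le x}U(y),\,\min_{y\ge x}U(y)\Big\},\qquad H=U+U_{\min}-2V,
\]
taken at the limiting parameters. From the definitions, $s\ln R_j\to H(z_j)$, and so
\begin{equation}
s\ln R_*\to H_*=\max\{0,H(z_1),\dots,H(z_n)\}.
\label{eq-exp}
\end{equation}

The proof of~\eqref{eq-weak} has three steps. We split $k$ into a constant and peaks at the barriers, convert each peak into a forward integral $M^+$, and add the contributions.

\smallskip\noindent\emph{Splitting of $k$.}
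Fix a small $\delta>0$. Let $\chi_j$ be a smooth cut-off equal to $1$ for $|x-z_j|\le\delta$ and to $0$ for $|x-z_j|\ge2\delta$. Put
\[
k_0=\Big(\sum_ip_i\kappa_i^{-2}\Big)^{1/2},\qquad
k_j=A_j\chi_j\,e^{-\nu_j(x-z_j)^2/2s},\qquad A_j=\frac{J_j}{s\rho(z_j)} .
\]
Laplace's method gives $\rho(z_j)\sim e^{-U(z_j)/s}/(Z\sqrt{2\pi s})$, so that
\begin{equation}
A_j^2\rho(z_j)\sqrt{2\pi s/\nu_j}\sim\frac{\lambda_j}{2\nu_j}R_j .
\label{eq-A}
\end{equation}
We claim that the remainder $\tilde k=k-k_0-\sum_{j\ge1}k_j$ obeys
\begin{equation}
\|\tilde k\|^2+s\|\tilde k'\|^2=o(R_*).
\label{eq-rem}
\end{equation}
The constant $k_0$ is bounded, so it matters only near the global minima of $U$.

For $|x-z_j|\le2\delta$, Laplace's method applied to the double integral in~\eqref{eq-k} gives $s\rho k\sim J_j$ uniformly. Hence $k\sim A_je^{[U(x)-U(z_j)]/s}$, which is exponentially large, and $sk'=U'k+O(1)$. In the variable $y=(x-z_j)/\sqrt s$, both $k/A_j$ and $k_j/A_j$ tend to $e^{-\nu_jy^2/2}$, together with their first derivatives. For small $\delta$, the squares of these functions and derivatives, multiplied by $\rho(x)/\rho(z_j)$, are bounded by $C(1+y^2)e^{-\nu_jy^2/4}$. By dominated convergence and~\eqref{eq-A}, this region contributes $o(R_j)$ to~\eqref{eq-rem}.

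Far from $\theta$ we have $k\le3$, and the contribution is exponentially small. On bounded sets, \eqref{eq-k} and~\eqref{eq-Lk} give $\rho\,(k^2+sk'^2)\le e^{[H+o(1)]/s}$ uniformly. Where $V<U$, the function $V$ is locally constant, so $H$ can have a maximum there only at some $z_j$. Where $V=U$, we have $H=U_{\min}-U\le0$. Hence $\max H=H_*$, and this value is attained only at barriers or at global minima of $U$. If $H_*>0$, the latter are excluded and~\eqref{eq-rem} follows.

If $H_*=0$, the global minimum $x_*$ is unique, since $H>0$ somewhere between two global minima. Only its neighbourhood remains to be examined. With $\kappa=U''(x_*)$ we have $k_0-1/\kappa\to0$, $m=x_*+O(s)$ and
\[
s\rho(x)\,[k(x)-1/\kappa]=\int_x^\infty[y-m-U'(y)/\kappa]\,\rho(y)\,dy .
\]
The bracket in the integrand is $O(s+(y-x_*)^2)$. For $x_*\le x\le x_*+\delta$ and all $y\ge x$, we have $U(y)-U(x)\ge c\,[(y-x_*)^2-(x-x_*)^2]$ with some $c>0$. Therefore $k-1/\kappa=O(\sqrt s+|x-x_*|)$ and, by~\eqref{eq-Lk}, $sk'=O(s+(x-x_*)^2)$. The same holds to the left of $x_*$, by integration from $-\infty$. This neighbourhood contributes $o(1)$, which completes the proof of~\eqref{eq-rem}.

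\smallskip\noindent\emph{Contribution of one barrier.}
Following the idea of Kramers and Langer~\cite{Kramers,Langer}, we use an error function of the unstable coordinate. We drop the index $j$ from $z,\nu,\lambda,A,\chi$, write $y=\beta-z$, and set
\[
\ell=\int_0^1w(u)\,[dX(u)-z\,du],\qquad w(u)=\frac{1-e^{-\lambda u}}{1-e^{-\lambda}} .
\]
Here $w(0)=0$, $w(1)=1$ and, by~\eqref{eq-lambda}, $w'=1+\nu-\lambda w$. Hence
\[
\partial_+\ell=1,\qquad\partial_-\ell=0,\qquad
\cA\ell=\lambda\ell+N,\qquad N=-U'(\beta)-\nu y=O(y^2).
\]
Integration of $w'$ and of $ww'$ gives $\int w=\nu/\lambda$ and $\lambda\int w^2=(1+\nu)\nu/\lambda-\frac12$. Given $\beta$, the variable $\ell$ is thus Gaussian with mean $\nu y/\lambda$ and variance $s\sigma^2$, where $1+2\lambda\sigma^2=2\nu/\lambda$.

Let $q(\ell)$ have derivative $q'=A\sqrt{2\nu/\lambda}\,e^{-\lambda\ell^2/s}$. Then $\frac s2q''+\lambda\ell q'=0$, so $\cA q=Nq'$. Two Gaussian integrations yield
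\begin{equation}
\av{q'|\beta}=Ae^{-\nu y^2/2s},\qquad
\av{q'^2|\beta}=\frac{2\nu}{\lambda}A^2\sqrt\gamma\,e^{-(1+\gamma)\nu y^2/2s},\qquad
\gamma=\frac{1}{1+4\lambda\sigma^2}.
\label{eq-gauss}
\end{equation}
We take $\delta$ so small that $|U(z+y)-U(z)+\nu y^2/2|\le\gamma\nu y^2/4$ for $|y|\le2\delta$. On this interval $\rho\av{q'^2|\beta}$ is then a peak of width $O(\sqrt s)$ with Gaussian tails. For $v_j=\chi(\beta)q'(\ell)$, Laplace's method and~\eqref{eq-A} give
\begin{equation}
\|v_j\|^2\sim R_j,\qquad \|Nv_j\|^2=O(s^2R_j),\qquad \|\chi'q'\|^2=O(e^{-c/s}R_j).
\label{eq-v}
\end{equation}

Now take $\Psi=\chi\,(q-\bar q)$, where $\bar q(\beta)=\av{q|\beta}$. Direct differentiation and~\eqref{eq-rules} give
\[
\partial_-\Psi=\chi\bar q'-\chi'(q-\bar q),\qquad
\partial_+\Psi=v_j-\partial_-\Psi,\qquad
\cA\Psi=(\chi N+s\chi')q' .
\]
By~\eqref{eq-gauss}, $\av{\cA\Psi|\beta}=\cL k_j$ exactly. So $r=\cA\Psi-\cL k_j$ has zero conditional mean, and $\|r\|\le\|\cA\Psi\|=O(s\sqrt{R_j})$. In~\eqref{eq-fb} the terms with $\chi\bar q'$ cancel by~\eqref{eq-rules}, leaving
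\[
-S[\cL k_j]\simeq M^+[v_j]+(M^+-M^-)[\chi'(q-\bar q)]+S[r].
\]
The Poincar\'e inequality for $\ell$ at fixed $\beta$ gives $\|\chi'(q-\bar q)\|^2\le s\sigma^2\|\chi'q'\|^2$, so the middle term is negligible by~\eqref{eq-v}. The last term is estimated by~\eqref{eq-fast}. We conclude that
\begin{equation}
\tn{S[\cL k_j]+M^+[v_j]}=O(\sqrt{sR_j}).
\label{eq-one}
\end{equation}

\smallskip\noindent\emph{Summation.}
Equation~\eqref{eq-split} gives $-S[\cL k_0]\simeq M^+[k_0]$, while~\eqref{eq-gen} and~\eqref{eq-rem} give $\tn{S[\cL\tilde k]}=o(\sqrt{R_*})$. Together with~\eqref{eq-one} and~\eqref{eq-iso}, this yields
\[
\sqrt R=\Big\|k_0+\sum_jv_j\Big\|+o(\sqrt{R_*}).
\]
The $v_j$ have disjoint supports of vanishing probability, so $\av{v_j}=o(\|v_j\|)$. The squared norm is therefore asymptotic to $k_0^2+\sum_jR_j=R_*$, which proves~\eqref{eq-weak}.

\subsection{Edges and centres of the multistability domains}
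For two states, the hopping term in~\eqref{eq-weak} adds to $D$ the amount
\[
\frac{2(x_1-x_0)^2}{\tau^2}\,\frac{T_0^2T_1^2}{(T_0+T_1)^3},\qquad
T_i=\frac{2\pi\tau}{\lambda_1}\sqrt{\frac{\nu_1}{\kappa_i}}\;e^{[U(z_1)-U(x_i)]/s}.
\]
This is the telegraph expression of~\cite{PG}, with explicit $T_i$ in place of measured residence times. The Kramers rates of the delay-free model~\cite{DHuys} have $\nu$ in place of $\lambda$. Since $\nu/\lambda=\int w\in(\frac12,1)$, they overestimate the hopping term by the factor $\lambda/\nu\in(1,2)$, however weak the noise.

At an edge of a multistability domain, the state being born is an inflection point of the limiting potential and does not enter~\eqref{eq-weak}. Its divergent local constant~\eqref{eq-linear} therefore has no effect at leading order. The normal-form argument of~\cite{PG} required a distance from the edge greater than $\varepsilon$; here the edge may be approached at any rate. More generally, by~\eqref{eq-weak} and~\eqref{eq-exp}, formula~\eqref{eq-linear} for the deepest well is asymptotically exact if all $H(z_j)<0$, whereas $D$ is exponentially large if some $H(z_j)>0$.

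At a centre, $\theta=\pi$ and $K>1$, we have $U(\pi+y)=y^2/2+K\cos y$. The global minima are at $y=\pm b$, where $b=K\sin b$ and $0<b<\pi$. The barrier between them has
\[
H(\pi)=\Delta\equiv K(1-\cos b)-b^2/2\ge U(\pi)-U(2\pi)=2K-\pi^2/2 .
\]
Any other barrier has $|y|>2\pi$. There $U-V\le2K$ and $V-U_{\min}\ge3\pi^2/2$, so $H<\Delta$. Thus the central barrier dominates, however many states coexist. A detuning $\theta-\pi=O(s)$ shifts the two minimal values by $\mp b(\theta-\pi)+O(s^2)$, and~\eqref{eq-weak} becomes
\begin{equation}
D\sim\frac{2\pi b^2}{\lambda\tau}\sqrt{\frac{K-1}{1-K\cos b}}\;
\frac{e^{\Delta/s}}{\cosh^3[b(\theta-\pi)/s]},\qquad \lambda=K(1-e^{-\lambda}).
\label{eq-peak}
\end{equation}
The $\cosh^{-3}$ profile was obtained in~\cite{PG} with undetermined height and width. Equation~\eqref{eq-peak} fixes both, for every peak.

\subsection{The limit of coherence enhancement}
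Let $K_c$ be the value of $K\ge15$ for which
\begin{equation}
z+K\sin z=0,\qquad x+K\sin x=0,\qquad \tfrac12z^2-x^2=K(1+\cos z-2\cos x)
\label{eq-Kc}
\end{equation}
has a solution with $|z-\pi|<\frac12$ and $|x-2\pi|<\frac12$. We show below that it exists and is unique, and that $K_c\approx15.927$. \emph{For all $a$, $\Omega_0$, $\tau>0$ and $\varepsilon>0$,}
\begin{equation}
D>\frac{D_0}{(1+K_c)^2}\approx\frac{D_0}{286.5},
\label{eq-limit}
\end{equation}
\emph{and the infimum of $D/D_0$ over all parameters equals $(1+K_c)^{-2}$.}

Let us first locate the relevant critical points for $K\ge15$ and $0\le\theta\le\pi$. Since $15\sin\frac12>2\pi+\frac12$ and $15\cos\frac12>1$, the interval $[-\frac12,2\pi+\frac12]$ contains exactly three of them. In this subsection we call them $x_0$, $z$ and $x_1$. They are a minimum, a maximum and a minimum, lying within $\frac12$ of $0$, $\pi$ and $2\pi$. The minimum $x_0$ is global, because the map $x\mapsto\arccos(\cos x)\in[0,\pi]$ does not increase $|x-\theta|$.

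Put $h(K,\theta)=U(z)+U(x_0)-2U(x_1)$. As the three points are critical,
\[
\partial_\theta h=2x_1-z-x_0>0,\qquad
\partial_Kh=2\cos x_1-\cos z-\cos x_0\ge3\cos\tfrac12-1>1 .
\]
For $K=16$ and $\theta=0$ one finds $z=3.35270$, $x_1=5.90517$, $h=0.1348$ and $\partial_Kh=1.837$. Hence $h(K,0)$ has exactly one zero with $K\ge15$, and it lies below $16$. This zero is the $K_c$ of~\eqref{eq-Kc}; a Newton step gives the value quoted above. Moreover,
\begin{equation}
h(K,\theta)\ge K-K_c\qquad\mbox{for }K\ge K_c .
\label{eq-h}
\end{equation}
Write $\Lambda=1+K$ and $\Lambda_c=1+K_c>16$. By~\eqref{eq-bounds}, $R\ge\av{k^2}\ge\av{k}^2$. Three cases cover all parameter values.

\smallskip\noindent\emph{Case $K\le K_c$.}
Here $U''<\Lambda_c$ almost everywhere, so $\av{U''k}=1$ implies $\av{k}>1/\Lambda_c$.

\smallskip\noindent\emph{Case $s\ge16$.}
Given $\beta$ modulo $2\pi$, the variable $y=\beta-\theta$ lies on a lattice $c+2\pi\mathbb Z$ with weights $e^{-y^2/2s}$, whatever the value of $K$. Its conditional variance is $s+s^2(\ln\Theta)''(c)$, where, by Poisson summation,
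\[
\Theta(c)=\sum_{n\in\mathbb Z}e^{-(c+2\pi n)^2/2s}\propto1+2\sum_{n\ge1}e^{-sn^2/2}\cos nc .
\]
For $s\ge16$ the last series gives $|(\ln\Theta)''|\le3e^{-s/2}$. Therefore $\av{k}=\Var\beta/s\ge1-3se^{-s/2}>0.98$.

\smallskip\noindent\emph{Case $K>K_c$, $s<16$.}
Since $|U''|\le\Lambda$,
\[
\rho(x_i+y)\ge\rho(x_i)e^{-\Lambda y^2/2s},\qquad
\frac{1}{\rho(z+y)}\ge\frac{e^{-\Lambda y^2/2s}}{\rho(z)} .
\]
Since $s<\Lambda$, we also have
\[
G\equiv\int_{-1}^1e^{-\Lambda y^2/2s}dy\ge\sqrt{\frac s\Lambda}\int_{-1}^1\Big(1-\frac{u^2}2\Big)du=\frac53\sqrt{\frac s\Lambda}.
\]
The intervals of radius $1$ around $x_0$, $z$ and $x_1$ are disjoint, and $x_1-x_0>5$. Restricting the double integral in~\eqref{eq-k} to the two outer intervals gives $s\rho k\ge5G^2\rho(x_0)\rho(x_1)$ on the middle one. Integration over the middle interval then gives
\begin{equation}
R\ge\int\frac{(\rho k)^2}{\rho}\,dx\ge\frac{25\,G^5}{s^2}\,\rho(x_0)^3\,e^{h/s}.
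\label{eq-low}
\end{equation}
Suppose that $R\le\Lambda_c^{-2}$. Then $\Var\beta=s\av{k}\le s/\Lambda_c$. A density bounded by $\rho(x_0)$ has variance at least $1/[12\rho(x_0)^2]$, the value for a uniform density. Hence $\rho(x_0)^2\ge\Lambda_c/(12s)$. Put $\alpha=\Lambda/\Lambda_c$; by~\eqref{eq-h}, $h/s\ge\alpha-1$. Substitution into~\eqref{eq-low} yields
\[
\Lambda_c^2R\ge\frac{25\,(5/3)^5}{12^{3/2}}\,\frac{\Lambda_c}{s}\,\alpha^{-5/2}e^{\alpha-1}
>7\,\alpha^{-5/2}e^{\alpha-1}>3,
\]
because the minimum of $\alpha^{-5/2}e^{\alpha-1}$, reached at $\alpha=5/2$, exceeds $0.45$. This contradiction completes the proof of~\eqref{eq-limit}.

\smallskip
It remains to show that the constant is sharp. Take $\theta=0$ and $15\le K<K_c$. The potential is even, with a unique global minimum $U(0)=-K$ of curvature $1+K$. Positive critical points have $\sin x<0$, so those other than $z$ and $x_1$ exceed $3\pi$. For $x\ge3\pi$ we have $U\ge x^2/2-K>U(2\pi)\ge U(x_1)$. Thus $H(\pm z)=h(K,0)<0$, and any other barrier $z'$ has $H(z')\le2K-z'^2/2<0$. By~\eqref{eq-weak}, $R\to(1+K)^{-2}$ as $s\to0$. Letting $K$ increase to $K_c$ proves the statement about the infimum.

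Beyond $K_c$ the behaviour changes abruptly. By~\eqref{eq-h}, $H_*\ge H(z)\ge h>0$, so for $a\tau>K_c$ the diffusion constant tends to infinity as $\varepsilon\to0$, for every $\Omega_0$. Five stable frequencies coexist at $K=K_c$, $\theta=0$, so the optimum lies outside the two-state range studied in~\cite{PG}.

\section{Conclusion}
We have determined the phase diffusion constant of model~\eqref{eq-model} within the factor $1+2|a|\tau/3$ for arbitrary noise, and with relative error tending to zero for weak noise. Neither a telegraph assumption nor a delay-free approximation has been used, and the giant peaks are described by~\eqref{eq-peak} without free parameters. Hopping between frequencies limits the gain in coherence to $(1+K_c)^2\approx286.5$. This value is never attained; it is approached for $\Omega_0\tau\in2\pi\mathbb Z$ by letting the noise vanish and then raising $a\tau$ to $K_c\approx15.93$. The constant belongs to the phase model with a single sinusoidal feedback term and white noise. It concerns the long-time diffusion constant, and does not exclude a larger apparent gain in records too short to contain a hop.

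\end{document}
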